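\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\S{\mathscr S}
\def\H{\mathscr H}
\def\D{\mathscr D}
\def\opm{\textup{op}_{\textit{M}}}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tind}{t-ind}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sym}{\sigma\!\!\!\sigma}

\begin{document}
\title[Fredholm operators in the Shubin calculus]{The Fredholm property of Shubin operators on asymptotically conic manifolds in arbitrary tempered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
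We determine when an operator in Krainer's Shubin calculus on an asymptotically conic manifold is Fredholm. The operator need not be classical, and the underlying space may be any quasi-Banach space between the Schwartz functions and the tempered distributions. In every such space the Fredholm property forces full ellipticity. The converse holds whenever the calculus acts on the space, and the index is then the topological index of the symbol. For all other spaces we identify the obstruction to the converse and its contribution to the index.
\end{abstract}

\maketitle


\section{Introduction}

\noindent
In \cite{Krainer} Krainer carried Shubin's global calculus \cite{ShubinBook} over from $\R^d$ to asymptotically conic manifolds $M$. His classes $\Psi^{\mu;\vec{\ell}}(M)$ are designed for anharmonic oscillators such as
$$
\Delta_g^n + x^{2j} : \S(M) \to \S(M),
$$
where $x$ is the radial variable on the conic end. The anisotropy vector $\vec{\ell}$ balances differentiation against growth in $x$. The main result, \cite[Theorems~4.6 and~4.11]{Krainer}, states that a classical, fully elliptic operator $A \in x^{\gamma}\Psi_{\textup{cl}}^{\mu;\vec{\ell}}(M)$ has a parametrix in the calculus, and that
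\begin{equation}\label{KrainerMap}
A : x^{\alpha}\H^{s;\vec{\ell}}(M) \to x^{\alpha+\gamma}\H^{s-\mu;\vec{\ell}}(M)
\end{equation}
is Fredholm in a scale of $L^2$-based Sobolev spaces. It does not say whether full ellipticity is necessary, what the index is, or what happens for nonclassical operators and in other function spaces.

In this paper we answer these questions for every operator in the calculus and every quasi-Banach space $X$ with continuous inclusions
\begin{equation}\label{Sandwich}
\S(M) \subset X \subset \S'(M).
\end{equation}
Let $R$ be an order reduction of the same order and weight as $A$, and let $A_X$ be the closed operator from $R^{-1}X$ to $X$ induced by $A$. The map \eqref{KrainerMap} is the case $X = x^{\alpha+\gamma}\H^{s-\mu;\vec{\ell}}(M)$. Our main result, Theorem~\ref{Main}, contains the following statements.
\begin{itemize}
\item If $A_X$ is Fredholm, then $A$ is fully elliptic. Nothing beyond \eqref{Sandwich} is assumed about $X$. In particular, the calculus need not act on $X$, and $A_X$ need not be bounded.
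\item If the operators of order zero preserve $X$, then $A_X$ is Fredholm if and only if $A$ is fully elliptic, and its index is the topological index of the symbol. This covers weighted $L^p$ spaces for $1<p<\infty$, as well as weighted H\"older, Besov, and Triebel--Lizorkin spaces.
\item For general $X$, the operator $A_X$ is Fredholm if and only if $A$ is fully elliptic and the subspace of $X$ that a parametrix maps into $R^{-1}X$ has finite codimension $k$. The index is the topological index minus $k$.
\end{itemize}
There are one-sided versions for overdetermined and underdetermined systems, and the anisotropy may be any positive real number. Examples in Section~\ref{sec-Setting} show that neither inclusion in \eqref{Sandwich} can be dropped, and that $k>0$ occurs.

The essential step is Theorem~\ref{ScalarEstimate}. It converts an a priori estimate in an arbitrary tempered quasi-norm into a lower bound for the symbol, with the sharp constant. The classical way to obtain such a bound is to test the estimate on wave packets. In our situation the quasi-norm of a wave packet of frequency $\Lambda$ is known only up to a power of $\Lambda$. We therefore iterate the estimate about $\log\Lambda$ times, until an exponential gain outweighs this loss. Passing to high powers in order to forget the norm is the idea behind Gelfand's spectral radius formula and Rickart's spectral permanence theorem for commutative Banach algebras \cite{Rickart}. What has to be added is control of long noncommutative products on a wave packet, and of the finite-rank terms in the estimate.

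The equivalence of ellipticity and the Fredholm property is well known in Sobolev spaces on $\R^d$, see \cite{Grushin,Schrohe92}. Pilipovi\'c and Prangoski \cite{PP} proved it in the $L^2$-based spaces of a large family of Weyl--H\"ormander calculi. Leopold, Schrohe, and Triebel \cite{LS,LT} showed that the spectrum does not depend on the parameters in Besov and Triebel--Lizorkin spaces. Rabinovich and Samko \cite{RS} obtained the equivalence in variable Lebesgue spaces with log-H\"older exponents. For more general exponents, Karlovich and Spitkovsky \cite{KSp} proved sufficiency and left necessity open. Our theorem gives necessity for every measurable exponent when the symbol is of scattering type, but it does not cover their larger class of slowly oscillating symbols. Closest in spirit is the work of Karlovich and Shargorodsky \cite{KSh}. They bound the norm of a Fourier multiplier on a Banach function space from below by the supremum of its symbol under a weak doubling condition, and show that exponential weights are an obstruction. All of these results use special structure of the spaces. We know of no earlier criterion for arbitrary spaces \eqref{Sandwich}, even on $\R^d$.

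We begin by showing that Krainer's nonclassical calculus is the scattering calculus \cite{Melrose94,Schrohe87} for a power of the radial variable. For the second power this change of variable goes back to Wunsch \cite{Wunsch}. With this identification, the $L^2$ case of our criterion reduces to known results. It also makes Melrose's index theorem for classical scattering operators \cite{Melrose95,MR} available, from which we derive the index formula by a deformation.


\section{Asymptotically conic manifolds and tempered spaces}\label{sec-Setting}

\noindent
As in \cite[Section~2]{Krainer}, let $M = M_0 \sqcup_Z ([1,\infty)\times Z)$, where $M_0$ is a compact manifold of dimension $d$ with boundary $Z$. The smooth function $x>0$ is at most $1$ on $M_0$ and is the first coordinate on the end, where the metric $g$ equals $dx^2 + x^2g_Z$. With $t = \log x$, the metric $g_b = x^{-2}g$ equals $dt^2 + g_Z$ on the end. Lengths of covectors, the covariant derivative $\nabla$, the space $L^2_b(M)$, its inner product $\langle\cdot,\cdot\rangle$, and formal adjoints all refer to $g_b$. The space $\S(M)$ consists of the functions $u$ for which every $x^i\nabla^ju$ is bounded.

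We fix a real number $\kappa > 0$ and put
$$
r = x^{\kappa}, \qquad \Lambda = (r^2 + |\eta|^2)^{1/2},
$$
where $\eta$ is the fiber variable in $T^*M$. For $\rho \in T^*M$, we write $\rho\to\infty$ if $\Lambda(\rho)\to\infty$. In Section~\ref{sec-Calculus} we define operator classes $\Psi^m(M)$, $m \in \R$, whose symbols are measured against $\Lambda$. For $\kappa = \ell_1/\ell_3$ and $m = \mu/\ell_1$ they are the classes $\Psi^{\mu;(\ell_1,\ell_1,\ell_3)}(M)$ of \cite{Krainer}.

Every Hermitian vector bundle $E$ is realized as a subbundle of some $M\times\C^{n_E}$, with an orthogonal projection $\pi_E$ that is independent of $x$ on the end. Sections are thus vectors of functions. A quasi-norm on functions is extended to sections by taking the maximum over the components.

\begin{definition}
A \emph{tempered space} is a quasi-Banach space $X$ with continuous inclusions \eqref{Sandwich}. It is \emph{invariant} if $BX \subset X$ for all $B \in \Psi^0(M)$.

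We write $X(E)$ for the sections of $E$ with all components in $X$. When we use this notation we assume that multiplication by the entries of $\pi_E$ preserves $X$. This is no condition for systems, where $E = M\times\C^{n_E}$, or for invariant spaces.
\end{definition}

\noindent
The following examples illustrate Theorem~\ref{Main}.

\subsubsection*{Anharmonic oscillators}

Let $n \in \N$, let $\beta > -2n$ be real, and let $V$ be a square matrix of smooth functions with $|\nabla^jV| \lesssim x^{\beta}$ for all $j$. For $\kappa = 1 + \beta/(2n)$, the entries of $A = \Delta_g^n + V$ belong to $x^{-2n}\Psi^{2n}(M)$, and the principal symbol is
$$
x^{-2n}\bigl(|\eta|^{2n} + r^{2n}x^{-\beta}V\bigr).
$$
Hence $A$ is fully elliptic if and only if the eigenvalues of $x^{-\beta}V$ stay at a positive distance from $(-\infty,0]$ for large $x$. This condition is necessary for the Fredholm property in every tempered space, and sufficient in every invariant one. In the latter case the index is zero, because the linear homotopy from $x^{-\beta}V$ to the identity matrix preserves the condition.

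\subsubsection*{The hypotheses on $X$}

Let $M = \R$ with coordinate $y$, and $\kappa = 1$. The operator $D = -i\partial_y \in x^{-1}\Psi^1(M)$ is not fully elliptic. Nevertheless
$$
D : e^{\pm\langle y\rangle}H^1(\R) \to e^{\pm\langle y\rangle}L^2(\R)
$$
is Fredholm, because conjugation by the weight turns it into the fully elliptic operator $D \mp iy/\langle y\rangle$. The order reduction $R = D+2i$ is an isomorphism between the same spaces. Each of the spaces $X = e^{\pm\langle y\rangle}L^2(\R)$ satisfies one of the inclusions in \eqref{Sandwich}, so neither inclusion can be dropped.

Nor can $X$ be allowed to be a Fr\'echet space. An order reduction of negative order is bijective on $\S(M)$, but it is not elliptic as an element of $\Psi^0(M)$.

\subsubsection*{Spaces that are not invariant}

Again let $M = \R$ and $\kappa=1$. The operator $A = 2 + D\langle D\rangle^{-1}$ is fully elliptic of order zero, and we take $R=I$. Its inverse $P$ is a Fourier multiplier whose symbol has different limits at $\pm\infty$. Therefore $P$ is unbounded on $L^1(\R)$, and by Theorem~\ref{Main}(b) the realization of $A$ in $L^1(\R)$ is not Fredholm. For $X = L^2(\R) + \C\delta_0$ we have $P\delta_0 \notin X$. Here $k=1$, and $A_X$ is Fredholm with index $-1$.


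\section{The calculus on $M$}\label{sec-Calculus}

\subsection{Symbols and operators}

A \emph{chart} is either a relatively compact coordinate patch of $M$, or an \emph{end chart} $(1,\infty)\times\Omega$ with a coordinate patch $\Omega \subset Z$. We write $w$ for the coordinates and $\theta$ for the covariables. In an end chart, $w = (t,z)$ and $\theta = (\sigma,\zeta)$. A \emph{block} is a compact subset of a chart, or a subset $[x_0,\infty)\times K$ of an end chart with $x_0>1$ and $K$ compact. A \emph{cut-off function} is a smooth function that is supported in a block and independent of $x$ for large $x$.

The class $S^m$ consists of all $p \in C^{\infty}(T^*M)$ with
$$
|\partial_w^{\alpha}\partial_{\theta}^{\beta}p(w,\theta)| \lesssim \Lambda^{m-|\beta|}
$$
over every block. A \emph{local operator} of order $m$ is an operator
$$
\op(p)u(w) = (2\pi)^{-d}\int e^{iw\theta}p(w,\theta)\hat{u}(\theta)\,d\theta, \quad p \in S^m,
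$$
in a chart, whose Schwartz kernel is supported where $w$ and $w'$ lie in one block and $|t-t'| \leq C$. An operator is \emph{residual} if its kernel belongs to $\S(M\times M)$.

We let $\Psi^m(M)$ be the space of finite sums of local operators of order $m$ and residual operators. The space $\Psi^m(M;E,F)$ consists of the matrices $A = \pi_FA\pi_E$ with entries in $\Psi^m(M)$.

\subsection{Comparison with the scattering calculus}

Compactify $M$ with boundary defining function $1/r$. In an end chart, embed $\Omega$ in the unit sphere by a map $\omega$, and use the coordinates $y = r\omega(z) \in \R^d$. The scattering class $\Psi^{m,l}_{\textup{sc}}$ with conormal symbols is spanned by the residual operators, the compactly supported pseudodifferential operators of order $m$, and the operators $\varphi\op(b)\psi$ in the coordinates $y$. Here $\varphi,\psi$ are cut-off functions, and
\begin{equation}\label{scEstimate}
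|\partial_y^{\alpha}\partial_{\xi}^{\beta}b(y,\xi)| \lesssim \langle y\rangle^{l-|\alpha|}\langle\xi\rangle^{m-|\beta|}.
\end{equation}

\begin{proposition}\label{Scattering}
We have $\Psi^m(M) = \Psi^{m,m}_{\textup{sc}}$. The equality holds in each chart modulo residual operators, and the symbols in the coordinates $w$ and $y$ agree as functions on $T^*M$ modulo $S^{m-1}$.
\end{proposition}
\begin{proof}
Only end charts need attention. Let $\phi \in C_c^{\infty}(\R)$ equal $1$ near zero. On the support of $1-\phi(t-t')$ we have $|y-y'| \gtrsim |y|+|y'|$. Integration by parts in $\xi$ then shows that multiplying the kernel of $\varphi\op(b)\psi$ by $\phi(t-t')$ changes the operator by a residual one. In both classes we may therefore assume that the kernel of $A$ is supported in a block and in $|t-t'|\leq C$.

Take $\chi \in C_c^{\infty}(\R)$ with $\sum_{j \in \mathbb Z}\chi(t-j) = 1$. Let $A_j$ be the operator $\chi(t-j)A$ written in the variable $s = t-j$. The kernels of all $A_j$ are supported in one compact subset of $(\R\times\Omega)^2$. Put $\lambda_j = e^{\kappa j}$. For coordinates $v$ on $\R\times\Omega$, consider the following condition on the symbols $a_j$ of $A_j$:
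\begin{equation}\label{Dyadic}
|\partial_v^{\alpha}\partial_{\nu}^{\beta}a_j(v,\nu)| \lesssim (\lambda_j + |\nu|)^{m-|\beta|} \quad\textup{uniformly in } j.
\end{equation}
For $v = (s,z)$, it says that $A$ is a local operator of order $m$. For $v = e^{\kappa s}\omega(z) = y/\lambda_j$, we have $\nu = \lambda_j\xi$ and $\lambda_j + |\nu| \asymp \langle y\rangle\langle\xi\rangle$, so \eqref{Dyadic} is equivalent to \eqref{scEstimate} with $l=m$.

These are the estimates of the calculus with a large parameter \cite[\S9]{ShubinBook}. They are preserved when the kernels are multiplied by a fixed smooth function. They are also preserved under a fixed change of coordinates, and the symbols then transform as functions on the cotangent bundle up to terms of order $m-1$. Our two coordinate systems differ by a diffeomorphism that does not depend on $j$, which proves the claim.
\end{proof}

\noindent
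It follows that $x^{\gamma}\Psi^m(M) = \Psi_{\textup{sc}}^{m,m+\gamma/\kappa}$. We will use the following standard properties of the scattering calculus \cite{Melrose94,Schrohe87,Vasy}. They also hold for operators between bundles.
\begin{enumerate}[(P1)]
\item The operators act continuously on $\S(M)$ and $\S'(M)$. The classes $x^{\gamma}\Psi^m(M)$ are closed under adjoints and asymptotic summation, and orders and weights add under composition. The intersection over all $m$ is the residual class.
\item The principal symbol $\sym(A) \in x^{\gamma}S^m$ is defined modulo $x^{\gamma}S^{m-1}$, determines $A$ modulo $x^{\gamma}\Psi^{m-1}(M)$, and respects products and adjoints. A partition of unity gives a linear quantization map $\Op$ with $\sym(\Op(a)) = a$.
\item If $B \in \Psi^m(M)$ and $\psi$ is a cut-off function in a chart, then $B\psi = \op(p)+G$. Here $G$ is residual, $\op(p)$ is a local operator in that chart, and $p - \psi\sym(B) \in S^{m-1}$.
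\item The Hilbert spaces $\H^s = r^{d/2-s}H^s_{\textup{sc}}$, with norms $\|\cdot\|_s$, satisfy
$$
\|u\|_N \asymp \sum_{i+j\leq N}\|r^i\nabla^ju\|_{L^2_b}, \quad N \in \N_0.
$$
The space $\H^{-s}$ is dual to $\H^s$, the embedding $\H^s \subset \H^{s'}$ is compact for $s>s'$, and $\S(M) = \bigcap\H^s$, $\S'(M) = \bigcup\H^s$. Operators in $x^{\gamma}\Psi^m(M)$ are bounded from $x^{\alpha}\H^s$ to $x^{\alpha+\gamma}\H^{s-m}$. The norm of $\Op(a)$ is controlled by finitely many seminorms of $a$. If $a,b$ range over a bounded subset of $S^0$, then the operators $\Op(a)\Op(b) - \Op(ab) : \H^0 \to \H^1$ are uniformly bounded.
\end{enumerate}

\begin{definition}\label{DefElliptic}
The operator $A \in x^{\gamma}\Psi^m(M;E,F)$ is \emph{left elliptic} if
$$
|\sym(A)(\rho)e| \gtrsim x^{\gamma}\Lambda^m|e|
$$
for all $\rho$ outside a compact subset of $T^*M$ and all $e$ in the corresponding fiber of $E$. It is \emph{right elliptic} if $A^*$ is left elliptic, and \emph{fully elliptic} if it has both properties.
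\end{definition}

\noindent
If $E$ and $F$ have the same rank, the three notions coincide.

\subsection{Comparison with the Mellin calculus}

Let $\vec{\ell} = (\ell_1,\ell_1,\ell_3) \in \N^3$, $\kappa = \ell_1/\ell_3$, and $m = \mu/\ell_1$. We recall the definition of $\Psi^{\mu;\vec{\ell}}(M)$ from \cite[Sections~3.4 and~4.2]{Krainer}. This class is spanned by the residual operators, the compactly supported pseudodifferential operators of order $m$, and the Mellin operators $\opm(a(x,\sigma,x))$, cut off on both sides to large $x$. Here $a(x,\sigma,\tau)$, $\tau \geq 0$, is a parameter-dependent family of pseudodifferential operators on $Z$ that is entire in $\sigma$. Its local symbols satisfy
\begin{equation}\label{MellinEstimate}
|(x\partial_x)^i\partial_z^{\alpha}\partial_{\theta}^{\beta}\partial_{\tau}^ja(x,z,\theta,\tau)| \lesssim (1+|\theta|+\tau^{\kappa})^{m-|\beta|-j/\kappa},
\end{equation}
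locally uniformly in $\operatorname{Im}\sigma$. Mellin quantization in $x$ is Fourier quantization in $t$.

We need two facts from \cite[Sections~3.1, 3.2, and~3.4]{Krainer}. First, entire families of order $-\infty$ give residual operators. Second, for $\phi \in C_c^{\infty}(\R)$ equal to $1$ near zero, the kernel cut-off $H(\phi)$ turns a family that satisfies \eqref{MellinEstimate} for real $\sigma$ into an entire one. It changes a family that is already entire by a term of order $-\infty$. By its definition, it multiplies the kernel of the Mellin operator by $\phi(t-t')$.

\begin{proposition}\label{Mellin}
We have $\Psi^{\mu;\vec{\ell}}(M) = \Psi^m(M)$. A classical operator is fully elliptic in the sense of \cite{Krainer} if and only if it is fully elliptic in the sense of Definition~\textup{\ref{DefElliptic}}.
\end{proposition}
\begin{proof}
Let $a$ be an entire family as above. Apply $H(\phi)$, and localize on $Z$ with a partition of unity. This changes the operator by a residual one. Up to a compactly supported operator, we are left with a sum of terms $\op(p)$ that satisfy the support condition for local operators. Their symbols are $p(w,\theta) = \chi(x)a(x,z,\theta,x)$, where $\chi$ is supported in large $x$. Since $\partial_t$ acts on $a$ as $x\partial_x + \tau\partial_{\tau}$, the estimates \eqref{MellinEstimate} give $p \in S^m$.

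Conversely, let $\op(p)$ be a local operator in an end chart. Put $\Theta = \Lambda^{1/\kappa} \geq x$. Choose $\chi \in C_c^{\infty}((-\frac12,\frac12))$ with $\chi(0)=1$, and define
$$
a(x,z,\theta,\tau) = \chi\Bigl(\frac{\tau-x}{\Theta(w,\theta)}\Bigr)p(w,\theta).
$$
Then $a = p$ at $\tau = x$. On the support of $a$ we have $\tau \leq \frac32\Theta$. If $x \geq \frac34\Theta$, then $\tau \geq \frac14\Theta$. Otherwise $r \leq (\frac34)^{\kappa}\Lambda$, and then $|\theta| \gtrsim \Lambda$. Hence $1+|\theta|+\tau^{\kappa} \asymp \Lambda$ on the support. On this set we also have
$$
\Bigl|(x\partial_x)^i\partial_z^{\alpha}\partial_{\theta}^{\beta}\partial_{\tau}^j\,\frac{\tau-x}{\Theta}\Bigr| \lesssim \Lambda^{-|\beta|-j/\kappa},
$$
because $\Theta^{-1} \in S^{-1/\kappa}$ and $x,\tau \lesssim \Theta$. Thus $a$ satisfies \eqref{MellinEstimate} for real $\sigma$. Choose $\phi$ with $\phi(t-t')=1$ on the support of the kernel of $\op(p)$. Then the Mellin operator of the entire family $H(\phi)a$ is $\op(p)$. This proves the equality of the classes.

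For a classical operator, the extended principal symbol $\sym_e(A)$ of \cite{Krainer} is the leading part of $a$. It is homogeneous of degree $m$ under $(\theta,\tau) \mapsto (\varrho\theta,\varrho^{1/\kappa}\tau)$. Full ellipticity in \cite{Krainer} means ordinary ellipticity together with uniform invertibility of $\sym_e(A)$, for large $x$, on the closed unit hemisphere $\tau\geq0$. For large $x$ we have
$$
\sym(A)(w,\theta) = \sym_e(A)(x,z,\theta,x) + O(\Lambda^{m-1/\ell_1}).
$$
For fixed $x$, the dilation orbits of the points $(\theta,x)$ fill the half-space $\tau>0$, and $\Lambda^{-1/\ell_1} \leq x^{-1/\ell_3}$. So for large $x$ the two invertibility conditions are equivalent, by homogeneity and by continuity up to $\tau=0$. Over compact subsets of $M$, both definitions ask for ordinary ellipticity.
\end{proof}

\subsection{Ellipticity and parametrices}

An \emph{order reduction} in $x^{\gamma}\Psi^m(M;E,E)$ is an element with an inverse in $x^{-\gamma}\Psi^{-m}(M;E,E)$. By $\ker A$ we mean the kernel in $\S'$. The next lemma extends \cite[Theorem~4.11(d)]{Krainer} to nonclassical operators, by the same argument.

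\begin{lemma}\label{Parametrix}
\begin{enumerate}[(a)]
\item There is an order reduction with principal symbol $x^{\gamma}\Lambda^m\operatorname{id}_E$.
\item Let $A \in x^{\gamma}\Psi^m(M;E,F)$ be left elliptic. Then $\ker A$ is a finite-dimensional subspace of $\S(M;E)$. If $\Pi_A$ is the orthogonal projection onto it, there is $P \in x^{-\gamma}\Psi^{-m}(M;F,E)$ with $PA = I - \Pi_A$. If $A$ is fully elliptic, then $P$ can be chosen so that also $AP = I - \Pi_{A^*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T = T^*$ be fully elliptic. Inverting its symbol outside a compact set and summing the Neumann series asymptotically gives a two-sided parametrix $Q$ with residual remainders. Thus $T$ is Fredholm in the Sobolev scale, and $\ker T \subset \S$. The operator $T_1 = T + \Pi_T$ is formally selfadjoint and injective, hence invertible. Write $QT_1 = I-G_1$ and $T_1Q = I-G_2$ with residual $G_1,G_2$. Then
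$$
T_1^{-1} = Q + QG_2 + G_1T_1^{-1}G_2.
$$
The last term maps $\S'$ continuously to $\S$, so it is residual. Hence $T_1$ is an order reduction.

For (a), take $T$ to be the symmetric part of $\Op(x^{\gamma}\Lambda^m\operatorname{id}_E)$. For (b), take $T = A^*A$, which has the same kernel as $A$, and put $P = (A^*A+\Pi_A)^{-1}A^*$. If $A$ is fully elliptic, then also $P = A^*(AA^*+\Pi_{A^*})^{-1}$. These formulas give the two identities.
\end{proof}

\noindent
Krainer's space $\H^{s;\vec{\ell}}(M)$ is the preimage of $L^2_b(M)$ under an order reduction, so it equals $\H^{s/\ell_1}$.


\section{A priori estimates}

\subsection{Wave packets}\label{sec-Packets}

Let $\rho_k \to \infty$ in $T^*M$. After passing to a subsequence, the base points either converge in $M$, or tend to infinity while their $Z$-components converge. We may therefore write $\rho_k = (w_k,\theta_k)$ in a single chart, with a cut-off function $\psi$ that equals $1$ on balls of a fixed radius about all $w_k$. Put
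$$
\Lambda_k = \Lambda(\rho_k), \qquad h_k = \Lambda_k^{-1/2}.
$$
Let $\D$ be the Fr\'echet space of smooth functions on $\R^d$ supported in the closed unit ball. For $\phi \in \D$ and large $k$, define
$$
T_k\phi(w) = h_k^{-d/2}e^{iw\theta_k}\phi\Bigl(\frac{w-w_k}{h_k}\Bigr).
$$
Then $\|T_k\phi\|_0 \asymp \|\phi\|_{L^2}$. For $\phi$ in a bounded subset of $\D$ and $N \in \N_0$ we have
\begin{equation}\label{PacketNorms}
\|T_k\phi\|_N \lesssim \Lambda_k^N, \qquad \|T_k\phi\|_{-N} \lesssim h_k^N.
\end{equation}
The first bound holds because $|\theta_k|$, $h_k^{-1}$, and the values of $r$ on the support are $O(\Lambda_k)$. The second says that $|\langle T_k\phi,u\rangle| \lesssim h_k^N\|u\|_N$. This is immediate if $r \gtrsim \Lambda_k$ on the support. Otherwise $|\theta_k| \gtrsim \Lambda_k$, and we integrate by parts $N$ times, gaining a factor $|\theta_k|^{-1}h_k^{-1} \lesssim h_k$ each time.

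\begin{lemma}\label{PacketLemma}
Let $B \in \Psi^0(M)$ have principal symbol $b$, let $(\phi_k)$ be bounded in $\D$, and let $N,L \in \N$. Then there is a bounded sequence $(\tilde{\phi}_k)$ in $\D$ with
$$
\|(B - b(\rho_k))T_k\phi_k - h_kT_k\tilde{\phi}_k\|_N = O(h_k^L).
$$
\end{lemma}
\begin{proof}
Write $h = h_k$, and $B\psi = \op(p)+G$ as in (P3). Then $p(\rho_k) = b(\rho_k)+O(h^2)$. By \eqref{PacketNorms}, $\|GT_k\phi_k\|_N \lesssim \|T_k\phi_k\|_{-L} \lesssim h^L$. The other term is
$$
\op(p)T_k\phi_k(w) = (2\pi)^{-d}h^{-d/2}e^{iw\theta_k}\int e^{i(w-w_k)\nu/h}p(w,\theta_k+\nu/h)\hat{\phi}_k(\nu)\,d\nu.
$$
It is supported in a block and within a fixed distance of $w_k$, where $\Lambda(w,\theta_k) \asymp \Lambda_k$. For such $w$ write
$$
p(w,\theta_k+\nu/h) = \sum_{|\alpha|<l}\frac{h^{-|\alpha|}}{\alpha!}\,\partial_{\theta}^{\alpha}p(w,\theta_k)\nu^{\alpha} + p_l(w,\nu).
$$
We claim that $|\partial_w^{\beta}p_l(w,\nu)| \lesssim (h|\nu|)^l$ for all $\nu$ and $\beta$. If $h|\nu|$ is below a small constant, then $|\nu/h|$ is small compared with $\Lambda_k = h^{-2}$, and the claim follows from Taylor's formula and the symbol estimates. For the remaining $\nu$, the bound holds separately for the left-hand side and for each term of the sum.

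The functions $\hat{\phi}_k$ decrease rapidly, uniformly in $k$. Each derivative in $w$, and each factor $r$, costs at most $h^{-2}\langle\nu\rangle$. Thus $p_l$ contributes $O(h^{l-2N-d/2})$ to the norm in $\H^N$, which is $O(h^L)$ for large $l$. The terms of the sum, minus $b(\rho_k)T_k\phi_k$, add up to $hT_k\tilde{\phi}_k$, where
$$
\tilde{\phi}_k(v) = \frac{p(w_k+hv,\theta_k)-b(\rho_k)}{h}\,\phi_k(v) + \sum_{0<|\alpha|<l}\frac{h^{-|\alpha|-1}}{\alpha!}\,\partial_{\theta}^{\alpha}p(w_k+hv,\theta_k)D^{\alpha}\phi_k(v).
$$
This sequence is bounded in $\D$, because $\partial_w^{\beta}\partial_{\theta}^{\alpha}p(w,\theta_k) = O(h^{2|\alpha|})$.
\end{proof}

\subsection{Estimates in tempered quasi-norms}

A quasi-norm $q$ on $\S(M)$ is \emph{tempered} if, for some $N \in \N$,
\begin{equation}\label{Tempered}
\|v\|_{-N} \lesssim q(v) \lesssim \|v\|_N, \quad v \in \S(M).
\end{equation}
A \emph{finite-rank seminorm} is an expression $\mathcal L(v) = \sum_{i=1}^{n_0}|\langle v,f_i\rangle|$ with $f_i \in \S'$.

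\begin{theorem}\label{ScalarEstimate}
Let $q$ be a tempered quasi-norm, $\mathcal L$ a finite-rank seminorm, and $c>0$. Let $B_1,\ldots,B_J \in \Psi^0(M)$ have principal symbols $b_1,\ldots,b_J$. If
\begin{equation}\label{Apriori}
q(v) \leq c\max_jq(B_jv) + \mathcal L(v) \quad\textup{for all } v \in \S(M),
\end{equation}
then
$$
\liminf_{\rho\to\infty}\,\max_j|b_j(\rho)| \geq 1/c.
$$
\end{theorem}
\begin{proof}
Suppose not. Then there are $0<\delta<1/c$ and $\rho_k\to\infty$ with $|b_j(\rho_k)| \leq \delta$ for all $j,k$. We use the notation of Section~\ref{sec-Packets}. Choose $N$ such that \eqref{Tempered} holds and $\mathcal L(v) \lesssim \|v\|_N$. Put
$$
E_j = B_j - b_j(\rho_k),
$$
suppressing the dependence on $k$. Let $K\geq1$ bound the norms of these operators on $\H^N$ for all $j,k$. The numbers $\delta$, $N$, $K$ are now fixed. The integer $L\geq1$ will be chosen at the end in terms of these and $c$. Constants $C_L$ may depend on $L$, but not on $k$ or on the lengths of the products below.

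We first choose the wave packets. Fix a subspace of $\D$ whose dimension is finite and larger than $n_0(1+J+\ldots+J^{L-1})$. For each $k$ it contains a function $\phi_k$ with $\|\phi_k\|_{L^2}=1$ such that $v_k = T_k\phi_k$ satisfies
\begin{equation}\label{Constraints}
\mathcal L(E_{j_s}\cdots E_{j_1}v_k) = 0 \quad\textup{for all } 0\leq s<L \textup{ and all } j_1,\ldots,j_s.
\end{equation}
Indeed, the number of these linear conditions is less than the dimension. The sequence $(\phi_k)$ is bounded in $\D$.

For $s \leq L$, repeated application of Lemma~\ref{PacketLemma} shows that $E_{j_s}\cdots E_{j_1}v_k$ is $h_k^s$ times a wave packet with amplitude in a bounded subset of $\D$, up to an error $O(h_k^L)$ in $\H^N$. For any further factors we use the bound $K$. With \eqref{PacketNorms} this gives
\begin{equation}\label{Words}
\|E_{j_s}\cdots E_{j_1}v_k\|_N \leq C_L\Lambda_k^N\cdot
\begin{cases}
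h_k^s & \textup{if } s<L,\\
h_k^LK^s & \textup{if } s\geq L.
\end{cases}
\end{equation}

Now let $W = B_{j_n}\cdots B_{j_1}$ be a product of any length $n\geq0$. Substitute $B_j = b_j(\rho_k)+E_j$ and expand. There are $\binom{n}{s}$ terms with $s$ factors $E_j$, and each has a scalar coefficient of modulus at most $\delta^{n-s}$. By \eqref{Constraints}, the terms with $s<L$ do not contribute to $\mathcal L(Wv_k)$. Summing \eqref{Words} with the binomial formula, we obtain
\begin{equation}\label{LongWords}
\begin{aligned}
\|Wv_k\|_N &\leq C_L\Lambda_k^N\bigl[(\delta+h_k)^n + h_k^L(\delta+K)^n\bigr],\\
\mathcal L(Wv_k) &\leq C_L\Lambda_k^Nh_k^L(\delta+K)^n.
\end{aligned}
\end{equation}

Put $W_0 = I$ and $W_{s+1} = B_jW_s$, where $j$ maximizes $q(B_jW_sv_k)$. Applying \eqref{Apriori} $n$ times gives
$$
q(v_k) \leq c^nq(W_nv_k) + \sum_{s=0}^{n-1}c^s\mathcal L(W_sv_k).
$$
On the other hand,
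$$
1 \lesssim \|v_k\|_0^2 \lesssim \|v_k\|_N\|v_k\|_{-N} \leq C_L\Lambda_k^Nq(v_k).
$$
Let $K_1 = \max\{1,c(\delta+K)\}$. Combining the last two displays with \eqref{Tempered} and \eqref{LongWords}, we find that for all $n$ and all large $k$
\begin{equation}\label{Final}
1 \leq C_L\Lambda_k^{2N}\bigl[(c\delta+ch_k)^n + (n+1)K_1^n\Lambda_k^{-L/2}\bigr].
\end{equation}

Fix $\vartheta$ with $c\delta<\vartheta<1$, and let $n=n_k$ be the least integer with $\vartheta^n \leq \Lambda_k^{-2N-1}$. Then $n_k = O(\log\Lambda_k)$ and
$$
K_1^{n_k} \leq K_1\Lambda_k^{N_1}, \qquad N_1 = \frac{(2N+1)\log K_1}{\log(1/\vartheta)}.
$$
The number $N_1$ does not depend on $L$, so we may choose $L > 4N+2N_1$. Since $c\delta+ch_k \leq \vartheta$ for large $k$, the right-hand side of \eqref{Final} then tends to zero as $k\to\infty$. This is a contradiction.
\end{proof}

\noindent
The example $J=1$, $B_1 = c^{-1}I$ shows that the constant $1/c$ is sharp. We now pass to systems of any order.

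\begin{theorem}\label{SystemEstimate}
Let $A \in x^{\gamma}\Psi^m(M;E,F)$, and let $R \in x^{\gamma}\Psi^m(M;E,E')$ be left elliptic. Suppose that
\begin{equation}\label{SystemApriori}
q(Ru) \leq Cq(Au) + \mathcal L(u), \quad u \in \S(M;E),
\end{equation}
for some tempered quasi-norm $q$ and some finite-rank seminorm $\mathcal L$. Then $A$ is left elliptic.
\end{theorem}
\begin{proof}
Otherwise there are $\rho_k\to\infty$ and unit vectors $e_k$ in the corresponding fibers of $E$ with $(x^{-\gamma}\Lambda^{-m}\sym(A))(\rho_k)e_k \to 0$. We may assume that $e_k \to e$ in $\C^{n_E}$. The value of the section $\pi_Ee$ at the base point of $\rho_k$ then differs from $e_k$ by $o(1)$. Define
$$
U : \S(M) \to \S(M;E), \qquad Uv = \bigl(\Op(x^{-\gamma}\Lambda^{-m})v\bigr)\,\pi_Ee.
$$
The components $B_1,\ldots,B_J$ of $AU$ belong to $\Psi^0(M)$, and their principal symbols tend to zero along $(\rho_k)$. The principal symbol of $RU$ is bounded, and it stays away from zero along $(\rho_k)$. After passing to a subsequence, some component $Q$ of $RU$ therefore satisfies $\sym(Q)(\rho_k) \to \lambda \neq 0$.

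Put $B_0 = I - \lambda^{-1}Q$. Its principal symbol also tends to zero along $(\rho_k)$. By \eqref{SystemApriori},
$$
q(v) \lesssim q(B_0v) + q(RUv) \lesssim \max_{0\leq j\leq J}q(B_jv) + \mathcal L(Uv), \quad v \in \S(M).
$$
Since $v \mapsto \mathcal L(Uv)$ is a finite-rank seminorm, this contradicts Theorem~\ref{ScalarEstimate}.
\end{proof}

\noindent
For $m \in \N$ one can take $R = x^{\gamma}(r^i\nabla^j)_{i+j\leq m}$. Then \eqref{SystemApriori} is a weighted estimate for all derivatives up to order $m$, for instance in $L^1$ or in the supremum norm.


\section{Fredholm operators}

\subsection{The index}

The principal symbol $a$ of a fully elliptic operator is invertible outside a compact subset of $T^*M$. It therefore defines a class $[a]$ in the compactly supported $K$-group $K_c(T^*M)$. The topological index of Atiyah and Singer \cite{AS} is
$$
\tind[a] = (-1)^d\int_{T^*M}\operatorname{ch}[a]\,\operatorname{Td}(TM\otimes\C),
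$$
where $T^*M$ is oriented by $dw_1\wedge d\theta_1\wedge\ldots\wedge dw_d\wedge d\theta_d$.

We use Melrose's index theorem \cite{Melrose95,MR}, see also \cite[Section~2.4]{Kottke}. It states that a fully elliptic scattering operator of order $(0,0)$ has index $\tind[a]$, provided that its principal symbol $a$ extends smoothly to the radial compactification of the scattering cotangent bundle. A general symbol in $S^0$ has no limits at infinity, so we first deform it.

\begin{proposition}\label{Index}
If $A \in x^{\gamma}\Psi^m(M;E,F)$ is fully elliptic with principal symbol $a$, then
$$
\dim\ker A - \dim\ker A^* = \tind[a].
$$
\end{proposition}
\begin{proof}
Composing $A$ with the inverse of the order reduction from Lemma~\ref{Parametrix}(a) changes neither side. We may thus assume $m=\gamma=0$, and the left-hand side is the index on $L^2_b$. Since operators of order $-1$ are compact, we may also assume $A = \Op(a)$.

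Use $\xi = \eta/r$ as fiber variable, so that $\Lambda = r\langle\xi\rangle$. On the end, $S^0$ consists of the functions of $(r,z,\xi)$ that remain bounded under repeated application of $r\partial_r$, $\partial_z$, and $\langle\xi\rangle\partial_{\xi}$. Choose $T>1$ and $b \in S^0$ with $b = a^{-1}$ outside the compact set $\mathcal K = \{r\leq T,\ |\xi|\leq T\}$.

Let $f$ be smooth and nondecreasing on $[0,\infty)$, with $f(s)=s$ for $s\leq1$, and constant for $s\geq2$. Put $f_0(s)=s$, and $f_{\varepsilon}(s) = f(\varepsilon s)/\varepsilon$ for $0<\varepsilon\leq\varepsilon_0 = 1/(2T)$. Define $\Phi_{\varepsilon} : T^*M\to T^*M$ by replacing $r$ with $f_{\varepsilon}(r)$ on the end, and $\xi$ with $f_{\varepsilon}(|\xi|)\xi/|\xi|$ everywhere. This map is the identity near $\mathcal K$, and it maps the complement of $\mathcal K$ into itself. The bundles do not depend on $r$ on the end, so
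$$
a_{\varepsilon} = a\circ\Phi_{\varepsilon}, \qquad b_{\varepsilon} = b\circ\Phi_{\varepsilon}
$$
are symbols between the same bundles as $a$ and $b$. They satisfy $a_{\varepsilon}b_{\varepsilon} = ab$ and $b_{\varepsilon}a_{\varepsilon} = ba$.

We have $|(s\partial_s)^jf_{\varepsilon}| \lesssim f_{\varepsilon}$ uniformly in $\varepsilon$. By the chain rule, $a_{\varepsilon}$ and $b_{\varepsilon}$ are bounded in $S^0$. They depend continuously on $\varepsilon \in [0,\varepsilon_0]$ in $C^{\infty}(T^*M)$, and hence in $S^1$. By (P4), the families $\Op(a_{\varepsilon})$ and $\Op(b_{\varepsilon})$ are strongly continuous on $L^2_b$. Moreover, the remainders
$$
\Op(a_{\varepsilon})\Op(b_{\varepsilon})-I, \qquad \Op(b_{\varepsilon})\Op(a_{\varepsilon})-I
$$
are uniformly bounded from $\H^0$ to $\H^1$, so they map the unit ball of $L^2_b$ into a fixed compact set. These are the hypotheses of \cite[Theorem~19.1.10]{Hormander}, which says that $\ind\Op(a_{\varepsilon})$ is then independent of $\varepsilon \in [0,\varepsilon_0]$.

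For $\varepsilon>0$, the symbol $a_{\varepsilon}$ is independent of $r$ for large $r$, and homogeneous of degree zero for large $|\xi|$. Melrose's theorem gives $\ind\Op(a_{\varepsilon}) = \tind[a_{\varepsilon}]$. Finally $[a_{\varepsilon}] = [a]$, because the two symbols agree near $\mathcal K$ and are invertible outside $\mathcal K$.
\end{proof}

\subsection{Tempered spaces, elliptic regularity, and the Fredholm property}

The open mapping and closed graph theorems hold in quasi-Banach spaces, and we use them freely. In particular, an operator of the calculus that maps one tempered space into another is bounded between them.

We first record a supply of invariant spaces. Let $Y$ be $B^s_{p,q}(\R^d)$ or $F^s_{p,q}(\R^d)$, where $s \in \R$ and $0<p,q\leq\infty$, with $p<\infty$ in the second case. Take a finite partition of unity by cut-off functions $\varphi_i$. Let $Y(M)$ consist of all $u \in \S'(M)$ such that each $\varphi_iu$ belongs to $Y$ in the coordinates $w$ of its chart.

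\begin{lemma}
The space $Y(M)$ is an invariant tempered space. So is its preimage under any order reduction.
\end{lemma}
\begin{proof}
The inclusions \eqref{Sandwich} follow from $\S(\R^d) \subset Y \subset \S'(\R^d)$. Let $B \in \Psi^0(M)$ and $u \in Y(M)$. By (P3), $B\varphi_iu$ equals $\op(p_i)\varphi_iu$ modulo $\S(M)$, with a local operator in the chart of $\varphi_i$. Since $\Lambda \gtrsim \langle\theta\rangle$, the symbol $p_i$ belongs to $S^0_{1,0}(\R^d)$. After a finer partition of unity, each transition map between charts extends to a diffeomorphism of $\R^d$ for which the map and its inverse have bounded derivatives of all positive orders. Operators with symbols in $S^0_{1,0}(\R^d)$ and such diffeomorphisms preserve $Y$, see \cite[Sections~6.2.2 and~4.3.2]{Triebel}. Hence $Bu \in Y(M)$. The last claim follows because conjugation by an order reduction preserves $\Psi^0(M)$.
\end{proof}

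\noindent
Powers of $x$ are order reductions. The lemma thus includes the spaces $x^{\alpha}\H^s$, their $L^p$ versions for $1<p<\infty$, and the weighted H\"older spaces of noninteger order.

Now let $X$ be any tempered space, let $A \in x^{\gamma}\Psi^m(M;E,F)$, and let $R$ be any order reduction in $x^{\gamma}\Psi^m(M;E,E)$. Put $X_R(E) = R^{-1}X(E)$, with quasi-norm $\|Ru\|_X$. We consider the closed operator
$$
A_X : \{u \in X_R(E);\; Au \in X(F)\} \to X(F), \quad u \mapsto Au.
$$
It is \emph{Fredholm} if its kernel has finite dimension and its range has finite codimension. The range is then closed, by the open mapping theorem. If $X$ is invariant, then $X_R(E)$ does not depend on $R$, and $A_X$ is bounded on all of $X_R(E)$.

If $A$ is fully elliptic, we take $P$ from Lemma~\ref{Parametrix}(b) and put
$$
X_P = \{f \in X(F);\; Pf \in X_R(E)\}.
$$
Any other parametrix differs from $P$ by a residual operator, and so gives the same space.

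\begin{theorem}\label{Main}
Let $X$ be a tempered space, and let $A \in x^{\gamma}\Psi^m(M;E,F)$ have principal symbol $a$.
\begin{enumerate}[(a)]
\item Consider the following properties:
\begin{enumerate}[(i)]
\item $A_X$ has finite-dimensional kernel and closed range.
\item Every $u \in \S'(M;E)$ with $Au \in X(F)$ belongs to $X_R(E)$.
\item The range of $A_X$ has finite codimension.
\end{enumerate}
Each of \textup{(i)} and \textup{(ii)} implies that $A$ is left elliptic, and \textup{(iii)} implies that $A$ is right elliptic. If $X$ is invariant, all three implications are equivalences.
\item $A_X$ is Fredholm if and only if $A$ is fully elliptic and $X_P$ has finite codimension $k$ in $X(F)$. In this case
$$
\ker A_X = \ker A \subset \S(M;E), \qquad X_P = \ker A^* \oplus \ran A_X,
$$
and
$$
\ind A_X = \tind[a] - k.
$$
If, in addition, $\S(M)$ is dense in $X$, then $k=0$.
\item Let $X$ be invariant. Then $A : X_R(E) \to X(F)$ is Fredholm if and only if $A$ is fully elliptic, and this holds if and only if $A$ has a two-sided parametrix in $x^{-\gamma}\Psi^{-m}(M;F,E)$ with residual remainders. In this case $X_P = X(F)$, and the index is $\tind[a]$.
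\item If $A_X$ is bijective, then $A$ has an inverse in $x^{-\gamma}\Psi^{-m}(M;F,E)$. In particular, its realization in every invariant space is bijective.
\end{enumerate}
\end{theorem}
\begin{proof}
The operator $R$ is fully elliptic and maps $X_R(E)$ isomorphically onto $X(E)$. For the proof of (a) we may therefore replace $A$ by $AR^{-1}$, and assume that $m=\gamma=0$ and $R=I$. The domain $\mathcal D$ of $A_X$ contains $\S(M;E)$ and is complete in the graph quasi-norm.

The unit ball of $X$ is weakly bounded in $\S'(M)$. By the Banach--Steinhaus theorem it is bounded in some $\H^{-N}$. Since the inclusion of $\S(M)$ in $X$ is continuous, we can choose $N$ so that
\begin{equation}\label{XTempered}
\|u\|_{-N} \lesssim \|u\|_X \quad (u \in X), \qquad \|v\|_X \lesssim \|v\|_N \quad (v \in \S(M)).
\end{equation}
In particular, $\|\cdot\|_X$ is a tempered quasi-norm on $\S(M)$.

Assume (i). Choose $f_1,\ldots,f_{n_0} \in \S(M;E)$ such that the functionals $\langle\cdot,f_i\rangle$ restrict to a basis of the dual of $\ker A_X$. Then $u \mapsto (Au,(\langle u,f_i\rangle)_i)$ is a continuous bijection from $\mathcal D$ onto the complete space $\ran A_X\times\C^{n_0}$. By the open mapping theorem,
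\begin{equation}\label{XApriori}
\|u\|_X \lesssim \|Au\|_X + \mathcal L(u), \quad u \in \S(M;E),
\end{equation}
with a finite-rank seminorm $\mathcal L$. Theorem~\ref{SystemEstimate} shows that $A$ is left elliptic.

Assume (ii). The complete space $\{u \in \H^{-N-1}(E);\; Au \in X(F)\}$ is contained in $X(E)$. The closed graph theorem gives
$$
\|u\|_X \lesssim \|Au\|_X + \|u\|_{-N-1}.
$$
The embedding $\H^{-N} \subset \H^{-N-1}$ is compact, so it is a norm limit of operators of finite rank. Hence for every $\varepsilon>0$ there is a finite-rank seminorm $\mathcal L$ with $\|u\|_{-N-1} \leq \varepsilon\|u\|_{-N} + \mathcal L(u)$. For small $\varepsilon$, the term $\varepsilon\|u\|_{-N}$ can be absorbed by \eqref{XTempered}. We again obtain \eqref{XApriori}, and $A$ is left elliptic.

Assume (iii). Define
$$
q(v) = \sup\{|\langle v,u\rangle|;\; u \in X,\ \|u\|_X\leq1\}, \quad v \in \S(M).
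$$
By \eqref{XTempered} and duality in the Sobolev scale, $q$ is a tempered norm. Let $f_1,\ldots,f_{n_0}$ span a complement of $\ran A_X$ in $X(F)$. By the open mapping theorem, every $f \in X(F)$ can be written as
$$
f = Au + \sum_ic_if_i, \qquad \|u\|_X + \sum_i|c_i| \lesssim \|f\|_X.
$$
For $v \in \S(M;F)$ it follows that
$$
|\langle v,f\rangle| \lesssim \Bigl(q(A^*v) + \sum_i|\langle v,f_i\rangle|\Bigr)\|f\|_X.
$$
We have $v = \pi_Fv$, and $\pi_F$ is bounded on $X^{n_F}$. So $q(v)$ is at most a constant times the supremum of $|\langle v,f\rangle|$ over the unit ball of $X(F)$. Thus $q(v) \lesssim q(A^*v) + \sum_i|\langle v,f_i\rangle|$, and $A^*$ is left elliptic by Theorem~\ref{SystemEstimate}.

For the converses, let $X$ be invariant. If $A$ is left elliptic, Lemma~\ref{Parametrix}(b) gives $P$ of order zero with $PA = I-\Pi_A$. The identity $u = PAu+\Pi_Au$ proves (ii). The kernel has finite dimension, and $\ran A_X$ is closed because it is the range of the bounded idempotent $AP$. This proves (i). If $A$ is right elliptic, the lemma applied to $A^*$ gives an operator $P$ of order zero with $AP = I-\Pi_{A^*}$, which proves (iii). This completes the proof of (a).

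We return to general $m$, $\gamma$, and $R$. If $A_X$ is Fredholm, then $A$ is fully elliptic by (a). Now let $A$ be any fully elliptic operator. Since $\ker A \subset \S(M;E)$, we have $\ker A_X = \ker A$. We claim that
$$
\ran A_X = \{f \in X_P;\; \Pi_{A^*}f = 0\}.
$$
If $f = Au$ with $u$ in the domain of $A_X$, then $Pf = u-\Pi_Au \in X_R(E)$ and $\Pi_{A^*}f=0$. Conversely, every $f$ in the right-hand side satisfies $f = APf$, with $Pf$ in the domain of $A_X$. This proves the claim.

Because $\ker A^* \subset \S(M;F) \subset X_P$, we obtain $X_P = \ker A^*\oplus\ran A_X$. The codimension of $\ran A_X$ in $X(F)$ is therefore $k+\dim\ker A^*$, where $k$ may be infinite. This gives the criterion in (b), and Proposition~\ref{Index} gives the index. If $A_X$ is Fredholm, then $X_P$ is closed and contains $\S(M;F)$. So $k=0$ when $\S(M)$ is dense in $X$.

If $X$ is invariant and $A$ is fully elliptic, then $RP$ has order zero and $X_P = X(F)$. Full ellipticity yields a parametrix by Lemma~\ref{Parametrix}, and a parametrix yields full ellipticity by (P2). Hence (c) follows from (b).

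Finally, let $A_X$ be bijective. By (b), $A$ is fully elliptic, $\ker A = \{0\}$, and $k+\dim\ker A^*=0$. Thus $PA=I$ and $AP=I$, which proves (d).
\end{proof}

\noindent
For $A \in \Psi^0(M;E,E)$ and $R=I$, the theorem can be applied to $A-\lambda$. It shows that the spectrum of $A_X$ always contains the spectrum of $A$ on $L^2_b$. It also shows that the essential spectrum of $A_X$ always contains the set of limit points of the eigenvalues of $\sym(A)(\rho)$ as $\rho\to\infty$. Both inclusions are equalities in every invariant space.


\end{document}
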